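# Neumann Problems for Systems of Elasticity with Bounded Measurable Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of linear elasticity above a Lipschitz graph in $\mathbb R^d$. The coefficients are bounded and measurable, and they are periodic in the vertical variable or independent of it. We prove uniform nontangential maximal function estimates for the Neumann (traction) problem in $L^p$ for $\max\{1,\frac{2(d-1)}{d+1}\}<p<2$, and a restricted weak type estimate at $p=2$. Neither end of this interval can be moved. In particular, the $L^2$ estimate and the boundary Korn inequality fail for two homogeneous materials meeting at a corner.

## 1. Introduction

For symmetric scalar equations, the Neumann problem in a Lipschitz domain requires control of the coefficients in only one direction, transversal to the boundary. This paper develops the corresponding theory for elasticity, where the outcome is different.

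Let $d\ge2$, $n=d-1$ and $X=(x,t)\in\mathbb R^n\times\mathbb R$. Consider
$$\mathcal L_\varepsilon=-\operatorname{div}\big(A(X/\varepsilon)\nabla\big),\qquad\varepsilon>0,\tag{1.1}$$
where the real measurable tensor $A=(a_{ij}^{\alpha\beta})$ satisfies
$$a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\qquad \kappa_1|\xi|^2\le A\xi:\xi\le\kappa_2|\xi|^2\quad\text{for symmetric }\xi,\tag{1.2}$$
with $\kappa_1,\kappa_2>0$, and
$$A(x,t+1)=A(x,t).\tag{1.3}$$
Let $\Omega=\{t>\varphi(x)\}$ with $\|\nabla\varphi\|_\infty\le M$. We call $g\in L^2(\mathbb R^n;\mathbb R^d)$ *admissible* if it has compact support and mean zero. For such $g$ there is a field $u_\varepsilon$ with $\nabla u_\varepsilon\in L^2(\Omega)$, unique up to a constant, such that
$$\int_\Omega A(X/\varepsilon)\nabla u_\varepsilon:\nabla\Phi=\int_{\mathbb R^n}g(x)\cdot\Phi(x,\varphi(x))\,dx\quad\text{whenever }\nabla\Phi\in L^2(\Omega).\tag{1.4}$$
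Put $p_d=\max\{1,2(d-1)/(d+1)\}$. Our main result is the following.

**Theorem 1.1.** *Assume (1.2) and (1.3), and let $g$ be admissible. Then*
$$\|N_\varepsilon(\nabla u_\varepsilon)\|_{L^p}\le C_p\|g_\varepsilon\|_{L^p}\qquad\text{for }p_d<p<2,\tag{1.5}$$
$$\|N_\varepsilon(\nabla u_\varepsilon)\|_{L^{2,\infty}}\le C\|g\|_{L^{2,1}}.\tag{1.6}$$
*The constants depend only on $d,\kappa_1,\kappa_2,M$ and $p$.*

Here the norms are taken on $\mathbb R^n$, and $g_\varepsilon(x)$ is the quadratic mean of $g$ over $B(x,\varepsilon)$. Write $\delta(y,t)=t-\varphi(y)$. The maximal function $N_\varepsilon(F)(x)$ is the supremum, over $r\ge\varepsilon$, of the quadratic means of $F$ on
$$\{(y,t):\ |y-x|<r,\ \ r-\varepsilon<\delta(y,t)<2r\}.$$
The truncation reflects the fact that (1.3) says nothing below scale $\varepsilon$. Taking $\varepsilon=0$ and $r>0$ gives the usual averaged nontangential maximal function $N$.

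**Theorem 1.2.** *Let $A=A(x)$ satisfy (1.2), and let $u$ solve (1.4) with $\varepsilon=1$. Then*
$$\|N(\nabla u)\|_{L^p}\le C_p\|g\|_{L^p}\tag{1.7}$$
*for $p_d<p<2$, and $\|N(\nabla u)\|_{L^{2,\infty}}\le C\|g\|_{L^{2,1}}$. Moreover, for every $g\in L^p$ there is $u\in H^1_{\rm loc}(\Omega)$ that satisfies (1.7), and satisfies (1.4) for all $\Phi\in C_0^\infty(\mathbb R^d)$.*

The next theorem shows that these results are sharp.

**Theorem 1.3.** *(a) Let $d\ge2$ and $\varphi(x)=-|x_1|$. There is a tensor satisfying (1.2), constant on each half-space $\pm x_1>0$, for which (1.7) fails for every $p\in[2,\infty)$. For the same tensor, the boundary Korn inequality for solutions,*
$$\|\nabla u\|_{L^2(\partial D)}\le C\|\nabla u+(\nabla u)^T\|_{L^2(\partial D)}+C\|\nabla u\|_{L^2(D)},\tag{1.8}$$
*fails in a bounded Lipschitz domain $D$.*

*(b) For the same $\varphi$ there is a smooth tensor $A(x_1)$ satisfying (1.2), constant for $\pm x_1\ge1$, for which (1.5) with $p=2$ does not hold uniformly in $\varepsilon$.*

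*(c) If $d\ge4$ and $1<p<p_d$, then (1.7) fails in the half-space for some $A(x)$ satisfying (1.2).*

Thus, in dimensions two and three, (1.7) holds for all $A(x)$ and all Lipschitz graphs exactly when $1<p<2$. We do not decide the endpoint $p=p_d$ for $d\ge4$. Nor do we decide whether the $L^2$ estimate can fail for isotropic tensors or for a flat boundary.

For the Lamé system with constant coefficients, the $L^2$ traction problem in Lipschitz domains was solved by Dahlberg, Kenig and Verchota [6]. The case $p<2$ is treated in [5, 19]. Geng, Shen and Song [12] proved (1.8) for a class of Hölder continuous tensors. Combining it with the large-scale Rellich estimate of [20], they obtained the uniform $L^2$ estimate for tensors that are Hölder continuous and periodic in all $d$ directions. Their paper is our starting point. By Theorem 1.3(b), periodicity in $d-1$ directions is not enough for a uniform $L^2$ estimate.

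For symmetric scalar equations, the Neumann theory with $t$-independent coefficients is due to Jerison and Kenig [13] and Kenig and Pipher [14]. The $t$-periodic theory is due to Kenig and Shen [15]; see [21] for truncated maximal functions. For symmetric systems satisfying the Legendre condition, the $L^2$ problem is solved in [2, 16]. Without symmetry, the Neumann problem can fail for every $p$ [17]. These results do not apply to (1.2), because $A$ vanishes on skew matrices. Adding a null Lagrangian restores the Legendre condition, but it changes the boundary condition. To our knowledge, (1.7) was not previously known for any $p$.

The difficulty is that a Rellich identity controls only the strain on the boundary. The usual remedy is (1.8), which is now false. We proceed in five steps.

**Step 1.** We compare two Rellich identities, obtained from vertical shifts of different lengths. This bounds the strain at a small scale, in the mean, by an integrable density and a small multiple of the strain at a larger scale (Section 3). The use of vertical differences comes from [15].

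**Step 2.** We show that the operator homogenizes, and the boundary is flat, outside a Carleson family of cubes (Section 4). The proof adapts the stopping time argument from the solution of the Kato problem [3]. It also uses oscillating test functions [18] and compactness [4]. For a related use of homogenization in the study of elliptic measure, see [7].

**Step 3.** We replace (1.8) by a Korn inequality between the maximal functions of the gradient and of the strain (Section 5). As in [8], an excess decay estimate is summed against a Carleson measure.

**Step 4.** We combine Steps 1 and 2 into a weak type bound for the strain. Together with Step 3, this gives (1.6) (Section 6).

**Step 5.** We prove (1.5) by duality, in the spirit of [19] (Section 7).

Theorem 1.3 is proved in Section 8, which can be read independently.

Constants $C,c$ depend only on $d,\kappa_1,\kappa_2,M$ and the exponents involved. Subscripts indicate further dependence. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^n)$, $\|\cdot\|_\Omega$ for that of $L^2(\Omega)$, and $Y=L^{2,\infty}(\mathbb R^n)$. The mean and the quadratic mean of $h$ on a set $S$ are $\langle h\rangle_S$ and $\langle h\rangle_{2,S}$. The Hardy–Littlewood maximal operator is $\mathcal M$.

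## 2. Preliminaries

By scaling we take $\varepsilon=1$. A function on $\Omega$ is evaluated on subsets of $\mathbb R^n$ through its trace $v(x,\varphi(x))$. Put $e(v)=\frac12(\nabla v+(\nabla v)^T)$ and $\sigma(v)=A\nabla v$.

Let $\mathcal D$ be the family of dyadic cubes $Q\subset\mathbb R^n$ with side $\ell=\ell(Q)\ge1$. For any cube put
$$T(Q)=\{(x,t):x\in Q,\ 0<\delta<\ell(Q)\},\qquad Q^*=9Q,\qquad T_Q=T(9Q).$$
If $Q'\subsetneq Q$ are dyadic, then $T_{Q'}\subset T(5Q)$. Given $\theta=2^{-k}$, we write $Q'\prec Q$ if $Q'\in\mathcal D$, $Q'\subset Q$ and $\ell(Q')=\theta\ell(Q)$. For a nonnegative family $c=(c_Q)$, set
$$c^*=\sup_Qc_Q1_Q,\qquad Sc=\Big(\sum_Qc_Q^21_Q\Big)^{1/2}.$$

For $v\in H^1(T_Q)$, define
$$a_Q(v)=\langle e(v)\rangle_{2,T_Q},\qquad |v|_Q=\ell^{-1}\big(\langle v\rangle_{2,T_Q}+\langle v\rangle_{2,Q^*}\big),\qquad b_Q(v)=\min_{P\text{ affine}}|v-P|_Q.$$
Let $P_Q$ be a minimizer. The sets $T(Q)$ are uniformly bi-Lipschitz images of cubes, so the Poincaré, trace and Korn inequalities hold on them with uniform constants [1]. In particular, there is a rigid displacement $\rho_Q$ with
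$$\langle\nabla(v-\rho_Q)\rangle_{2,T_Q}+|v-\rho_Q|_Q\le Ca_Q(v).\tag{2.1}$$
Since $|\nabla P|\le C|P|_Q$ for every affine $P$, it follows that
$$b_Q\le Ca_Q,\qquad |e(P)|\le C(a_Q+|v-P|_Q),\qquad\langle\nabla v\rangle_{2,T_Q}\le C(a_Q+|\nabla P_Q|).\tag{2.2}$$
Letting $T_Q$ exhaust $\Omega$ in (2.1) gives $\|\nabla v\|_\Omega\le C\|e(v)\|_\Omega$ whenever $\nabla v\in L^2(\Omega)$. This justifies (1.4).

The *load* of $v$ is the functional $\Lambda_v(\Phi)=\int_\Omega\sigma(v):\nabla\Phi$. We measure it, and its distance to constant tractions, by the seminorms
$$G_Q(v)=\ell^{-d}\sup_\Phi|\Lambda_v(\Phi)|,\qquad G'_Q(v)=\ell^{-d}\min_{c\in\mathbb R^d}\sup_\Phi\Big|\Lambda_v(\Phi)-\int c\cdot\Phi\,dx\Big|.$$
The suprema are over $\Phi\in H^1(\Omega)$ that vanish outside $T(7Q)$ and satisfy $\langle\nabla\Phi\rangle_{2,T_Q}\le1$.

**Lemma 2.1.** *Let $E=\langle\nabla v\rangle_{2,T(6Q)}$, and let $c$ be the minimizing vector in $G'_Q(v)$. Then*
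$$E\le C(\ell^{-1}\langle v\rangle_{2,T_Q}+G_Q),\qquad E\le C(|v|_Q+G'_Q),\qquad |c|\le C(E+G'_Q).$$

*Proof.* Rescale so that $\ell=1$. Testing with a fixed bump function gives the bound for $c$. Let $\psi$ be a cutoff equal to $1$ on $T(6Q)$ and zero outside $T(7Q)$. Then
$$\int A\nabla(\psi v):\nabla(\psi v)=\Lambda_v(\psi^2v)+\int A(v\otimes\nabla\psi):(v\otimes\nabla\psi).$$
Korn's inequality gives the first estimate. With $E_1=\|\nabla(\psi v)\|_\Omega$, it also gives $E_1^2\le C(|v|_Q^2+G'_QE_1+|c||v|_Q)$. The second estimate follows by inserting the bound for $c$. ∎

We measure oscillation in a weak norm. If $x_Q$ is the center of $Q$, let
$$[h]_Q=\sup_\phi\big|\big\langle h\,\phi((\cdot-x_Q)/\ell)\big\rangle_{Q^*}\big|,$$
where $\phi$ is supported in $[-\frac92,\frac92]^n$, has mean zero, and satisfies $\|\phi\|_{H^{1/4}(\mathbb R^n)}\le1$. Note that indicator functions of cubes belong to $H^{1/4}$.

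**Lemma 2.2.** *We have $\sum_Q|Q|[h]_Q^2\le C\|h\|_2^2$. For $\Phi$ as in the definition of $G_Q$,*
$$|\langle h\rangle_Q-\langle h\rangle_{Q^*}|+\ell^{-d}\Big|\int(h-\langle h\rangle_{Q^*})\Phi\,dx\Big|\le C[h]_Q.\tag{2.3}$$
*If $h=\nabla k$, then for some affine $P$ with gradient $\langle h\rangle_{Q^*}$,*
$$\langle k-P\rangle_{2,Q^*}\le C\ell[h]_Q.\tag{2.4}$$

*Proof.* Choose a test function $\phi_Q$ for each $Q$, rescaled so as to preserve its $L^2$ norm. Let $F_j=\sum_{\ell(Q)=2^j}c_Q\phi_Q$. Bounded overlap and the fractional Poincaré inequality give
$$\|F_j\|_{\dot H^{\pm1/4}}^2\le C2^{\mp j/2}\sum_{\ell(Q)=2^j}c_Q^2.$$
The $F_j$ are therefore almost orthogonal, and $\|\sum F_j\|_2^2\le C\sum c_Q^2$. Duality gives the first assertion.

Estimate (2.3) follows from the definition and the trace theorem. For (2.4), pair $k-P$ with a mean zero function in $L^2(Q^*)$. Write that function as $\operatorname{div}\phi$ with $\phi\in H_0^1(Q^*)$, and integrate by parts. ∎

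## 3. Rellich estimates

Fix $Q\in\mathcal D$ and $v\in H^1(T_Q)$, and subtract $\rho_Q$ from $v$. Dilate so that $\ell(Q)=1$, keeping the size of gradients unchanged. The period becomes $s_0=1/\ell$. Write $a=a_Q(v)$ and $G=G_Q(v)$, so that $\|v\|_{H^1(T_Q)}\le Ca$.

For $k=2,4$, let $\psi_k$ be a smooth nonnegative function of $(x,\delta)$. We take it equal to $1$ for $x\in kQ$, $\delta\le k$, and zero unless $x\in(k+1)Q$, $\delta<k+1$. We also take it independent of $\delta$ for $\delta\le k$. For a positive multiple $s\le1$ of $s_0$, put
$$v^s(x,t)=v(x,t+s),\qquad D_sv=(v^s-v)/s,\qquad\mathcal E(v)=\sigma(v):e(v),$$
$$I_s(\psi)=\frac1s\int_\Omega\psi\,\mathcal E(v^s-v)+\frac1s\int_{0<\delta<s}\psi\,\mathcal E(v).$$
By symmetry and periodicity,
$$\mathcal E(v^s-v)=\mathcal E(v)^s-\mathcal E(v)-2\sigma(v):\nabla(v^s-v).$$
Integrating against $\psi=\psi_k$ gives
$$I_s(\psi)=\int_\Omega\frac{\psi^{-s}-\psi}{s}\,\mathcal E(v)+2\int_\Omega\sigma(v)\nabla\psi\cdot D_sv-2\Lambda_v(\psi D_sv).\tag{3.1}$$

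**Lemma 3.1.** *For every positive multiple $r\le1$ of $s_0$,*
$$I_r(\psi_4)\le C(a^2+Ga/r),\tag{3.2}$$
$$I_r(\psi_2)\le I_{s_0}(\psi_2)+2|\Lambda_v(\psi_2D_{s_0}v)|+Cr^{1/2}a^2+C_rG^2.\tag{3.3}$$

*Proof.* On $T(5Q)$ we have $\|D_rv\|_{L^2}\le Ca$ and $\|D_rv\|_{H^1}\le Ca/r$. Thus (3.2) follows from (3.1).

By (3.2) and Korn's inequality, for multiples $s\le r$ of $s_0$,
$$\|\nabla(v^s-v)\|^2_{L^2(T(4Q))}\le C(ra^2+Ga).$$
The difference $D_rv-D_{s_0}v$ is the average of $D_{s_0}(v^s-v)$ over $s=0,s_0,\dots,r-s_0$. Hence
$$\|D_rv-D_{s_0}v\|^2_{L^2(T(3Q))}\le C(ra^2+Ga).$$
Now subtract (3.1) for $s=s_0$ from (3.1) for $s=r$. Apart from the term $2\Lambda_v(\psi_2D_{s_0}v)$, the difference is at most
$$C\big(ra^2+a(ra^2+Ga)^{1/2}+Ga/r\big).$$
Young's inequality gives (3.3). ∎

For $\theta\le1/16$, the sets $T_{Q'}$ with $Q'\prec Q$ have bounded overlap and lie in $\{x\in2Q,\ \delta<9\theta\}$. Therefore
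$$\theta^n\sum_{Q'\prec Q}a_{Q'}(v)^2\le CI_{9\theta}(\psi_k).\tag{3.4}$$
We now return to the original scale.

**Lemma 3.2.** *If $G_Q(v)=0$, then*
$$\theta^n\sum_{Q'\prec Q}\langle\nabla v\rangle_{2,T_{Q'}}^2\le C\log^2(1/\theta)\,\langle\nabla v\rangle^2_{2,T_Q}.$$

*Proof.* By (3.2) and (3.4), the quadratic mean of $a_{Q'}$ over any generation of subcubes is at most $Ca_Q$. For the first three generations this is trivial. By (2.1), $|\nabla\rho_{Q'}-\nabla\rho_{Q''}|\le Ca_{Q''}$ when $Q''$ is the parent of $Q'$. Sum over the $\log_2(1/\theta)$ generations and use Minkowski's inequality. ∎

From here to the end of Section 6, $u$ is a field with $\nabla u\in L^2(\Omega)$ and
$$\Lambda_u(\Phi)=\int g\cdot\Phi\,dx+\int_\Omega f\cdot\Phi\qquad\text{for }\Phi\in H^1(\Omega),\tag{3.5}$$
where $g$ and $f$ are square integrable. Fix a dyadic number $L\ge1$. Let $\mathbb E$ denote averaging over the unit cubes of $\mathcal D$. Put $p_0=2d/(d+1)$ and
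$$\hat g=(\mathbb E|g|^{p_0})^{1/p_0},\qquad\mathcal N=\sup_{Q\in\mathcal D}\langle\nabla u\rangle_{2,T_Q}1_Q,$$
$$B=\|\hat g\|_{L^{2,1}}+\|g\|_2+L^{1/2}\|f\|_\Omega+L^{-1/2}\|\nabla u\|_\Omega.$$
Our goal is the estimate $\|\mathcal N\|_Y\le CB$. Bounded overlap gives
$$\sum_{\ell(Q)\ge2^j}|Q|\langle\nabla u\rangle_{2,T_Q}^2\le C2^{-j}\|\nabla u\|_\Omega^2.\tag{3.6}$$
Thus $\|\mathcal N\|_Y$ is finite, and the cubes with $\ell(Q)\ge L$ contribute at most $CB$ to it.

Define a function on $\mathbb R^n$ by
$$m=\int_\varphi^{\varphi+1}|e(u)|^2\,dt+\int_\varphi^\infty\big(|e(D_1u)|^2+L|f|^2\big)\,dt+\hat g\,\mathcal N+|g|^2,$$
and let $\mu_Q=\langle m\rangle_{Q^*}^{1/2}$.

**Theorem 3.3.** *We have $\|m\|_1\le CB(B+\|\mathcal N\|_Y)$. If $\ell(Q)\le L$ and $\theta\le1/16$, then $G_Q(u)\le C\mu_Q$ and*
$$\theta^n\sum_{Q'\prec Q}a_{Q'}(u)^2\le C\theta^{1/2}a_Q(u)^2+C_\theta\mu_Q^2.\tag{3.7}$$

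*Proof.* For a unit cube $I$, the trace maps $H^1(T(I))$ into $L^{p_0'}(I)$. Hence
$$\int_I|g||D_1u|\le C\int_I\hat g\,\mathcal N.\tag{3.8}$$
Since $D_1u\in H^1(\Omega)$, the computation behind (3.1) is valid with $\psi=1$. It gives
$$\int_\Omega\mathcal E(D_1u)+\int_{0<\delta<1}\mathcal E(u)=-2\Lambda_u(D_1u)\le C\int\hat g\,\mathcal N+C\|f\|_\Omega\|\nabla u\|_\Omega.$$
Hölder's inequality in Lorentz spaces now bounds $\|m\|_1$. The trace and Poincaré inequalities give
$$G_Q(u)\le C(\langle g\rangle_{2,Q^*}+\ell\langle f\rangle_{2,T_Q})\le C\mu_Q.$$

For (3.7), apply (3.3) and (3.4) to $v=u-\rho_Q$. In the original scale, the first two terms on the right of (3.3) are at most
$$C\mu_Q^2+C\ell^{-n}\int_{3Q}|g|\big(|D_1u|+|\nabla\rho_Q|\big)+C\ell\langle f\rangle_{2,T_Q}\,a_Q.$$
We have $|\nabla\rho_Q|\le C\mathcal N$ on $3Q$. By (3.8), the displayed sum is therefore at most $C\mu_Q^2+C\mu_Qa_Q$. Young's inequality completes the proof. ∎

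## 4. Correctors and a Carleson estimate

Let $\mathcal W_Q$ be the space of weak solutions of $\operatorname{div}\sigma(w)=0$ in $Q^*\times\mathbb R$ whose gradient is $1$-periodic in $t$ and square integrable on $Q^*\times(0,1)$. A bar denotes the mean over a period in $t$. Let $\mathbf n=(\nabla\varphi,-1)$. For $\xi\in\mathbb R^{d\times d}$, define
$$\gamma_Q(\xi)=\inf_{w\in\mathcal W_Q}\Big\{|\langle\overline{\nabla w}\rangle_{Q^*}-\xi|+[\overline{\nabla w}]_Q+[\overline{\sigma(w)}]_Q+[\overline{\sigma(w)}\mathbf n]_Q+\ell^{-1/2}\langle\nabla w\rangle_{2,Q^*\times(0,1)}\Big\}.$$
This is a seminorm, and $\gamma_Q(\xi)\le|\xi|$. Let $\xi_Q$ maximize it on the unit sphere, and put
$$\gamma_Q=\gamma_Q(\xi_Q)+[\nabla\varphi]_Q+\ell^{-1/2}.$$

**Theorem 4.1.** *For every $R\in\mathcal D$, $\ \sum_{Q\subset R}\gamma_Q^2|Q|\le C|R|$.*

*Proof.* By Lemma 2.2, only the term $\gamma_Q(\xi_Q)$ needs attention. A linear functional supporting the seminorm at $\xi_Q$ attains its Euclidean norm there. Hence
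$$\gamma_Q(\xi)\ge\gamma_Q(\xi_Q)\,|\xi_Q:\xi|.\tag{4.1}$$

Fix a unit matrix $\nu$. Solve $\operatorname{div}\sigma(w)=0$ in $R\times\mathbb R$, with $w-\nu X$ periodic in $t$ and zero on $\partial R\times\mathbb R$. The first Korn inequality gives a solution with
$$\langle\nabla w\rangle_{2,R\times(0,1)}\le C,\qquad\langle\overline{\nabla w}\rangle_R=\nu.$$
Stop at the maximal cubes $Q\subset R$ in $\mathcal D$ for which $\langle\overline{\nabla w}\rangle_Q:\nu<1/2$ or $\langle|\overline{\nabla w}|\rangle_Q>K$.

The cubes of the second kind cover a set of measure at most $CK^{-2}|R|$. If $U$ is the union of those of the first kind, then
$$|R|=\int_R\overline{\nabla w}:\nu\le\tfrac12|R|+C|R|^{1/2}|R\setminus U|^{1/2}.$$
So, for a fixed large $K$, the stopping cubes cover at most $(1-c)|R|$.

Consider a cube $Q\subset R$ with $|\xi_Q-\nu|\le1/(4K)$ that lies in no stopping cube. Then $\xi_Q:\langle\overline{\nabla w}\rangle_Q\ge1/4$, and (4.1) gives
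$$\gamma_Q(\xi_Q)\le4\gamma_Q\big(\langle\overline{\nabla w}\rangle_Q\big).$$
If $Q^*\subset R$, we may use $w$ in the infimum on the right. By Lemma 2.2, the sum of $\gamma_Q(\xi_Q)^2|Q|$ over these cubes is at most $C|R|$. The cubes with $Q^*\not\subset R$ satisfy $\sum|Q|\le C|R|$.

Repeat the construction in each stopping cube, and sum the resulting geometric series. This proves the estimate for all cubes with $|\xi_Q-\nu|\le1/(4K)$. Finitely many choices of $\nu$ cover the unit sphere. ∎

**Lemma 4.2.** *There are $w^\xi\in\mathcal W_Q$, depending linearly on $\xi$, such that*
$$|w^\xi-\xi X|_Q+G'_Q(w^\xi)+[\overline{\sigma(w^\xi)}]_Q\le C\gamma_Q|\xi|.$$

*Proof.* It suffices to take $\xi$ in an orthonormal basis. Choose $w$ for which the expression defining $\gamma_Q(\xi)$ is at most $\gamma_Q$.

The function $\chi=w-\langle\overline{\nabla w}\rangle_{Q^*}X$ is periodic in $t$. By (2.4), after adding a constant to $w$, we have $\langle\bar\chi\rangle_{2,Q^*}\le C\ell\gamma_Q$. Also $\sup_t|\chi-\bar\chi|\le\overline{|\partial_t\chi|}$, and the last function has quadratic mean at most $C\ell^{1/2}\gamma_Q$. This bounds $|w-\xi X|_Q$.

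Let $\Phi$ be as in the definition of $G'_Q$. Testing the equation with $\min(\delta,1)\Phi$ gives
$$\Lambda_w(\Phi)=\int_{0<\delta<1}\big((1-\delta)\sigma(w):\nabla\Phi+\sigma(w)\mathbf n\cdot\Phi\big).$$
This differs from $\int\overline{\sigma(w)}\mathbf n\cdot\Phi\,dx$ by at most
$$C\|\nabla w\|_{L^2(Q^*\times(0,1))}\|\nabla\Phi\|_\Omega\le C\ell^d\gamma_Q.$$
The bound for $G'_Q(w)$ now follows from (2.3). ∎

**Lemma 4.3.** *For each $\eta>0$ there are $\gamma_0>0$ and $C_\eta\ge1$ with the following property. Suppose that $\gamma_Q\le\gamma_0$, $v\in H^1(T_Q)$ and $E=\langle\nabla v\rangle_{2,T(6Q)}$. Then some $V\in C^2(\mathbb R^d)$ satisfies $|\nabla V|+\ell|\nabla^2V|\le CE$, with $C$ independent of $\eta$, and*
$$\ell^{-1}\big(\langle v-V\rangle_{2,T(2Q)}+\langle v-V\rangle_{2,2Q}\big)\le\eta E+C_\eta G'_Q(v).$$

*Proof.* We fix $C$ by the constant coefficient estimate below. Suppose the assertion fails for tensors $A_k$, graphs $\varphi_k$ and fields $v_k$, with $\gamma_Q\le1/k$ and $C_\eta=k$. Normalize so that $\ell=1$, $x_Q=0$, $\varphi_k(0)=0$, $E=1$, and $v_k$ has mean zero on $T(6Q)$.

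Since $V=0$ fails, $G'_Q(v_k)\to0$. By Lemma 2.1, the corresponding constant tractions are bounded. Passing to subsequences, we may assume that they converge. By (2.4), we may also assume that $\varphi_k$ converges uniformly on $Q^*$ to an affine function.

By Lemmas 2.1 and 4.2, the correctors $w_k^\xi$ have bounded energy on $T(6Q)$, and $\nabla w_k^\xi\rightharpoonup\xi$ in the interior. The period tends to zero and $[\overline{\sigma(w_k^\xi)}]_Q\to0$. Hence $\sigma(w_k^\xi)$ converges weakly to a constant symmetric matrix $\hat A\xi$. The div–curl lemma gives
$$\sigma(w_k^\xi):\nabla w_k^\zeta\to\hat A\xi:\zeta$$
in distributions. Together with weak lower semicontinuity, this shows that $\hat A$ satisfies (1.2).

Extend $v_k$ from $T(6Q)$ to a bounded sequence in $H^1(\mathbb R^d)$, with weak limit $v$. Applying the div–curl lemma to both sides of
$$\sigma(v_k):\nabla w_k^\xi=\sigma(w_k^\xi):\nabla v_k,$$
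we find that $\sigma(v_k)\rightharpoonup\hat A\nabla v$ in the interior. The stresses are bounded in $L^2$ and the domains converge in measure, so we can pass to the limit in the weak formulation up to the boundary.

Thus $v$ solves a system with constant coefficients and has constant traction on a flat boundary. Korn's inequality and difference quotients give $\|v\|_{C^2(T(3Q))}\le C$. Let $V$ be a $C^2$ extension of this restriction. On the sets $T(2Q)$ defined by $\varphi_k$, the difference $v_k-V$ is bounded in $H^1$ and tends to zero in $L^2$. Its trace then tends to zero as well, which is a contradiction. ∎

## 5. A Korn inequality for maximal functions

In this section, and in the proof of Theorem 6.3, families of numbers are indexed by the cubes with $1\le\ell(Q)\le L$. We will use the following elementary implication, valid for $q>2$:
$$|\{F_1>\tau\}|\le C\tau^{-q}\int\min(F_2,\tau)^q\ \text{ for all }\tau>0\quad\Longrightarrow\quad\|F_1\|_Y\le C\|F_2\|_Y.\tag{5.1}$$

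**Lemma 5.1.** *(a) $\|S(\gamma c)\|_Y\le C\|c^*\|_Y$, where $\gamma c=(\gamma_Qc_Q)$.*

*(b) If $k_Q$ is supported in $2Q$, has mean zero, and satisfies $|k_Q|+\ell|\nabla k_Q|\le c_Q$, then*
$$\Big\|\sup_j\Big|\sum_{\ell(Q)\ge2^j}k_Q\Big|\Big\|_Y\le C\|Sc\|_Y.$$

*Proof.* Both inequalities are standard with $L^4$ in place of $Y$. For (a), Theorem 4.1 and Carleson's embedding give $\int S(\gamma c)^2h\le C\int(c^*)^2\mathcal Mh$ for $h\ge0$. For (b), the full sum $F$ satisfies $\|F\|_4\le C\|Sc\|_4$ by [11]. The $j$-th partial sum differs from the mollification of $F$ at scale $2^j$ by at most $C\mathcal M(Sc)$.

Let $F_2=c^*$ in (a) and $F_2=Sc$ in (b). Discard a cube $Q$ if the value of $F_2$ computed from $Q$ and its ancestors exceeds $\tau$. This changes the function on the left only on a set of measure at most $C|\{F_2>\tau\}|$. For the remaining family, the function on the right is at most $\min(F_2,\tau)$. Now apply the $L^4$ inequality and (5.1). ∎

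**Lemma 5.2.** *There is $\theta$ such that, for $v\in H^1(T_Q)$ and $Q'\prec Q$,*
$$b_{Q'}(v)\le\tfrac12b_Q(v)+C\big(\gamma_Qa_Q(v)+G'_Q(v)\big).$$

*Proof.* If $\gamma_Q>\gamma_0$, this follows from $b_{Q'}\le C_\theta a_Q$. Otherwise write $P_Q=\xi X+\rho$, with $\xi=e(P_Q)$ and $\rho$ rigid. By (2.2), $|\xi|\le Ca_Q(v)$. Put
$$\tilde v=v-\rho-w^\xi,\qquad Z=\gamma_Qa_Q(v)+G'_Q(v).$$
Lemma 4.2 gives $|\tilde v|_Q\le b_Q(v)+CZ$ and $G'_Q(\tilde v)\le CZ$. Lemma 2.1 then gives $\langle\nabla\tilde v\rangle_{2,T(6Q)}\le C(b_Q(v)+Z)$.

Apply Lemma 4.3 to $\tilde v$, and approximate $V$ on $T_{Q'}$ by its first order Taylor polynomial. We obtain
$$b_{Q'}(v)\le b_{Q'}(\tilde v)+C_\theta|w^\xi-\xi X|_Q\le(C\theta+C_\theta\eta)\,b_Q(v)+C_{\theta,\eta}Z.$$
Choose first $\theta$, and then $\eta$. ∎

**Theorem 5.3.** *With $a_Q=a_Q(u)$, we have $\|\mathcal N\|_Y\le C(\|a^*\|_Y+B)$.*

*Proof.* By (2.3), $G'_Q(u)\le C([g]_Q+\ell\langle f\rangle_{2,T_Q})$. Lemma 2.2 therefore gives $\|SG'\|_2\le CB$. Square the inequality of Lemma 5.2 and sum over the cubes containing a given point. Using (3.6) for the largest cubes, and then Lemma 5.1(a), we get
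$$\|Sb\|_Y\le C(\|a^*\|_Y+B).\tag{5.2}$$

Fix a component $\alpha$. Let $F_j$ be the convolution of $u^\alpha(x,\varphi(x))$ with an even mollifier supported in $B(0,2^j)$. Let $\ell(Q)=2^j$. The trace of $P_Q^\alpha$ is an affine function plus $(\partial_tP_Q^\alpha)\varphi$. By (2.4), the trace of $u^\alpha$ is therefore within $C\ell c_Q$ of an affine function, in quadratic mean on $Q^*$, where
$$c_Q=b_Q+\gamma_Q|\partial_tP_Q^\alpha|.$$

At each scale take a smooth partition of unity $\chi_Q$ subordinate to the cubes $2Q$. Up to a constant factor, the functions $k_Q=\nabla(\chi_Q(F_j-F_{j+1}))$ satisfy the hypotheses of Lemma 5.1(b). Their partial sums are
$$\sum_{2^j\le\ell(Q)<L}k_Q=\nabla F_j-\nabla F_J,\qquad 2^J=L.$$
Moreover, $\|\nabla F_J\|_2\le CB$ by (3.6), and on $Q$ we have
$$|\nabla F_j-\nabla_xP_Q^\alpha|\le C(b_Q+|\partial_tP_Q^\alpha|).$$
Lemma 5.1 and (5.2) yield
$$\big\||\nabla_xP^\alpha|^*\big\|_Y\le C\Big(\|a^*\|_Y+B+\big\||\partial_tP^\alpha|^*\big\|_Y\Big).\tag{5.3}$$

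We use (5.3) first with $\alpha=d$, for which $|\partial_tP_Q^d|\le|e(P_Q)|\le Ca_Q$. This controls $\nabla_xP^d$. For $\alpha<d$ we then use
$$|\partial_tP_Q^\alpha|\le2|e(P_Q)|+|\nabla_xP_Q^d|.$$
Thus all of $\nabla P$ is controlled. The theorem follows from (2.2) and (3.6). ∎

## 6. The endpoint estimate

The next lemma combines decay in the mean on all cubes with pointwise decay on most cubes. We will use it twice.

**Lemma 6.1.** *Let $q>2$ and $\gamma_0>0$. Let $R\in\mathcal D$ have side a power of $1/\theta$, and consider the cubes obtained from $R$ by iterating $\prec$. Suppose that $z_Q,\lambda_Q\ge0$, that $z_R\le\lambda_R$, and that for $\ell(Q)>1$,*
$$\theta^n\sum_{Q'\prec Q}z_{Q'}^q\le(z_Q/4)^q+\lambda_Q^q,\tag{6.1}$$
$$\max_{Q'\prec Q}z_{Q'}\le z_Q/2+\lambda_Q\qquad\text{if }\gamma_Q\le\gamma_0.\tag{6.2}$$
*Then $\|z^*\|_q\le C\|\lambda^*\|_q$ and*
$$|\{z^*>3\tau\}|\le C\tau^{-q}\int_R\min(\lambda^*,\tau)^q,$$
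*where $C$ also depends on $\gamma_0$.*

*Proof.* Replace $\lambda_Q$ by its maximum over $Q$ and the ancestors of $Q$. This does not change $\lambda^*$. Put $y_Q=(z_Q-2\lambda_Q)_+$. Then $y_R=0$, and (6.1), (6.2) imply
$$\theta^n\sum_{Q'\prec Q}y_{Q'}^q\le\tfrac12y_Q^q+2\lambda_Q^q\,1_{\{\gamma_Q>\gamma_0\}}.$$
The family $\{Q:\lambda_Q\le\tau\}$ contains the ancestors of its members. Summing over it, and using Theorem 4.1 with Carleson's embedding, we obtain
$$\sum_{\lambda_Q\le\tau}|Q|y_Q^q\le4\gamma_0^{-2}\sum_{\lambda_Q\le\tau}\gamma_Q^2|Q|\lambda_Q^q\le C\int_R\min(\lambda^*,\tau)^q.$$
Letting $\tau\to\infty$ gives the first assertion. If $z^*(x)>3\tau$ and $\lambda^*(x)\le\tau$, then $y_Q>\tau$ for some $Q\ni x$. This gives the second. ∎

**Lemma 6.2.** *For every sufficiently small $\theta$ there is $\gamma_0>0$ such that*
$$a_{Q'}(u)\le\tfrac12a_Q(u)+C_\theta\mu_Q$$
*whenever $Q'\prec Q$, $\ell(Q)\le L$ and $\gamma_Q\le\gamma_0$.*

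*Proof.* Apply Lemma 4.3 to $v=u-\rho_Q$. Let $P'$ be the first order Taylor polynomial of $V$ at a point of $T_{Q'}$, and let $\hat Q$ be the parent of $Q'$. Then
$$|v-P'|_{\hat Q}+G_{\hat Q}(v)\le Z:=C\theta a_Q+C_\theta(\eta a_Q+C_\eta\mu_Q).$$
Lemma 2.1, applied to $v-P'$ on $\hat Q$, and (2.2) give
$$a_{Q'}\le C(|e(P')|+Z),\qquad|e(P')|\le C(a_{Q'}+Z).$$
Let $s=\theta^{1/(4n)}$. Since $\ell|\nabla^2V|\le Ca_Q$, it follows that
$$a_{Q'}\le C(a_{Q''}+sa_Q+Z)$$
for every $Q''\prec Q$ within distance $s\ell$ of $Q'$. There are at least $c(s/\theta)^n$ such cubes. Averaging over them and using (3.7), we get
$$a_{Q'}\le C(\theta^{1/8}+\theta^{1/(4n)})a_Q+C_\theta\eta a_Q+C_{\theta,\eta}\mu_Q.$$
Take $\theta$ small, and then $\eta$ small. ∎

**Theorem 6.3.** *Under (3.5), $\|\mathcal N\|_Y\le CB$.*

*Proof.* Fix a small $\theta$. Then choose $q\in(2,3]$ with $\theta^{-n(q/2-1)}\le2$. Since $\ell^2\subset\ell^q$, (3.7) gives
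$$\theta^n\sum_{Q'\prec Q}a_{Q'}^q\le2\big(C\theta^{1/2}a_Q^2+C_\theta\mu_Q^2\big)^{q/2}\le(a_Q/4)^q+C\mu_Q^q.$$
We may assume that $L$ is a power of $1/\theta$, as this changes $B$ by a bounded factor. By Lemma 6.2, Lemma 6.1 applies on each cube $R$ of side $L$, with $z_Q=a_Q$ and $\lambda_Q=C\mu_Q+a_R$. At the intermediate scales, $a_Q$ is at most a constant times its value on the nearest ancestor in the tree.

Summing over $R$ and using (5.1) and (3.6), we find
$$\|a^*\|_Y\le C\|(\mathcal Mm)^{1/2}\|_Y+CB\le C\|m\|_1^{1/2}+CB.$$
Theorems 3.3 and 5.3 now give
$$\|\mathcal N\|_Y\le CB^{1/2}\|\mathcal N\|_Y^{1/2}+CB.$$
Since $\|\mathcal N\|_Y<\infty$, the result follows. ∎

## 7. Proof of Theorems 1.1 and 1.2

**Proof of (1.6).** Take $f=0$ in Theorem 6.3, and let $L\to\infty$. We have $N_1(\nabla u)\le C\mathcal N$. Also $\|\hat g\|_{L^{2,1}}\le C\|g\|_{L^{2,1}}$ by interpolation, since $p_0<2$. ∎

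**Proof of (1.5).** Let $q=p'$. Then $q>2$ and $q(n-2)<2n$. Fix $q_1\in(2,q)$.

*The dual problem.* Put $W_Q=\{x\in Q,\ \ell/2<\delta<\ell\}$ if $\ell\ge2$, and $W_Q=T(Q)$ if $\ell=1$. By the usual change of aperture, it suffices to estimate $\sup_Q\langle\nabla u\rangle_{2,W_Q}1_Q$ in $L^p$.

For each unit cube $I$, choose a dyadic cube $Q(I)\supset I$ and a matrix field $\Xi_I$ supported in $W_{Q(I)}$, with $\langle\Xi_I\rangle_{2,W_{Q(I)}}\le1$. For a finite sum $h=\sum h_I1_I\ge0$, let $w_h$ be the finite energy solution of
$$\Lambda_{w_h}(\Phi)=\sum_Ih_I\langle\Xi_I:\nabla\Phi\rangle_{W_{Q(I)}}.$$
Write $w=w_h$. By symmetry, $\Lambda_w(u)=\int g\cdot w$. Since $\|(\mathbb E|g|^2)^{1/2}\|_p\le C\|g_1\|_p$, it is enough to prove
$$\inf_c\big\|(\mathbb E|w-c|^2)^{1/2}\big\|_q\le C\|h\|_q,\tag{7.1}$$
uniformly in the choices made. Define the seminorm
$$z_Q(w)=\inf_c\Big\{\langle w-c\rangle_{2,T_Q}+\big\langle(\mathbb E|w-c|^2)^{1/2}\big\rangle_{Q^*}\Big\}.$$
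Both $(\mathbb E|w-\mathbb Ew|^2)^{1/2}$ and the sharp function of $\mathbb Ew$ are at most $Cz^*$. By the Fefferman–Stein inequality [10], (7.1) follows from
$$\|z^*\|_q\le C\|h\|_q.\tag{7.2}$$

*A bound for a single cube.* By the Hahn–Banach theorem,
$$z_Q(w)=|Q^*|^{-1}\Big(\int g'\cdot w\,dx+\int_\Omega f'\cdot w\Big)$$
for some $g'$ supported in $Q^*$ and $f'$ supported in $T_Q$, with
$$\mathbb E|g'|^2\le1,\qquad\langle f'\rangle_{2,T_Q}\le1/\ell,\qquad\int g'+\int_\Omega f'=0.$$
The finite energy solution $v$ with load $(g',f')$ satisfies $\|\nabla v\|_\Omega\le C\ell^{d/2}$. Theorem 6.3 applies to $v$ with $L=\ell$ and $B\le C|Q|^{1/2}$. Since $\Lambda_v(w_h)=\Lambda_{w_h}(v)$, we obtain
$$z_Q(w_h)\le C|Q|^{-1/2}\|h\|_{L^{2,1}}.\tag{7.3}$$

*Near and far parts.* Split $w=w'+w''$, where $w'$ corresponds to $h1_{41Q}$. Put $h_Q=\langle h^{q_1}\rangle_{41Q}^{1/q_1}$. By (7.3),
$$z_Q(w')\le Ch_Q,\qquad z_{Q'}(w')\le C_\theta h_Q\quad\text{for }Q'\prec Q.\tag{7.4}$$
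If $W_{Q(I)}$ meets $T_Q$, then $I\subset41Q$. Hence $G_Q(w'')=0$, and Lemma 2.1 gives $\ell\langle\nabla w''\rangle_{2,T(6Q)}\le Cz_Q(w'')$.

The Poincaré and trace inequalities give $z_{Q'}(w'')\le C\theta\ell\langle\nabla w''\rangle_{2,T_{Q'}}$. Applying Lemma 3.2 to the children of $Q$, and using $\ell^2\subset\ell^q$, we find
$$\theta^n\sum_{Q'\prec Q}z_{Q'}(w'')^q\le C\theta^{\,q-n(q/2-1)}\log^q(1/\theta)\,z_Q(w'')^q.\tag{7.5}$$
The exponent of $\theta$ is positive because $q(n-2)<2n$. If $\gamma_Q\le\gamma_0$, Lemma 4.3 also gives
$$z_{Q'}(w'')\le(C\theta+C_\theta\eta)\,z_Q(w'').\tag{7.6}$$

*Conclusion.* Choose $\theta$ small and then $\eta$ small. Since $z_Q(w'')\le z_Q(w)+Ch_Q$, estimates (7.4)–(7.6) imply (6.1) and (6.2) for $z_Q(w)$, with $\lambda_Q=Ch_Q+z_R$. By Lemma 6.1 and (7.3), the maximal function formed from the subcubes of $R$ has $L^q$ norm at most
$$C\|(\mathcal Mh^{q_1})^{1/q_1}\|_q+C|R|^{1/q-1/2}\|h\|_{L^{2,1}}.$$
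Intermediate scales are handled as in Theorem 6.3. Letting $R$ increase to each orthant proves (7.2). ∎

**Proof of Theorem 1.2.** For every $\varepsilon>0$, the tensor $A(\varepsilon\,\cdot)$ satisfies (1.3). Thus (1.5) and (1.6) hold for the same $u$ and all $\varepsilon$. For admissible $g$ we have $g_\varepsilon\to|g|$ in $L^p$, and Fatou's lemma gives both estimates.

Admissible data are dense in $L^p$. The norm $\|N(\nabla u)\|_p$ controls $\nabla u$ in $L^2_{\rm loc}(\Omega)$, and in $L^1$ on bounded subsets of $\Omega$. Passing to the limit gives the last assertion. ∎

## 8. Proof of Theorem 1.3

### A corner with the singularity of a crack

We begin in the plane, with the classical opening mode field of a crack [22]. In the complex notation $z=y_1+iy_2=re^{i\vartheta}$, let
$$U=U_1+iU_2=3z^{1/2}-\tfrac12\big(\bar z^{1/2}+z\bar z^{-1/2}\big)=\sqrt r\,(3-\cos\vartheta)\,e^{i\vartheta/2}$$
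for $\pi/2\le\vartheta\le\pi$. Its strain $e=e(U)$ is given by
$$e_{11}+e_{22}=z^{-1/2}+\bar z^{-1/2}=2r^{-1/2}\cos(\vartheta/2),$$
$$e_{11}-e_{22}+2ie_{12}=\tfrac12\big(z\bar z^{-3/2}-\bar z^{-1/2}\big)=ir^{-1/2}e^{3i\vartheta/2}\sin\vartheta.$$
The $\bar z$-derivative of the first expression and the $z$-derivative of the second add up to zero. This says that $\operatorname{div}e(U)=0$. We also read off three facts:

- $e(U)=0$ on the ray $\vartheta=\pi$.
- On the ray $\vartheta=\pi/2$, $U$ is parallel to $(1,1)$ and the first column of $e(U)$ is parallel to $(1,-1)$.
- $\partial_1U_2-\partial_2U_1=-4r^{-1/2}\sin(\vartheta/2)$, so $|\nabla U|\ge cr^{-1/2}$.

We now shear and reflect. Let
$$H=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad J=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad K(x)=\begin{pmatrix}1&-\operatorname{sgn}x\\-\operatorname{sgn}x&2\end{pmatrix},$$
and define
$$A(x)\xi=\tfrac12K(x)(\xi+\xi^T)K(x).\tag{8.1}$$
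This tensor satisfies (1.2). On $\Omega=\{t>-|x|\}$, set
$$u(X)=H^TU(HX)\quad\text{for }x<0,\qquad u(X)=Ju(JX)\quad\text{for }x>0.$$

For $x<0$ we have $K=H^{-1}H^{-T}$, and therefore
$$e(u)=H^Te(U)H,\qquad\sigma(u)=H^{-1}e(U)H^{-T},\qquad\operatorname{div}\sigma(u)=0.$$
The second fact above gives $u_1=0$ and $\sigma_{21}(u)=0$ on $x=0$. So both the displacement and the traction are continuous across the interface.

Thus $u$ is a weak solution in $\Omega$, homogeneous of degree $1/2$, and
$$|\nabla u|\approx|X|^{-1/2},\qquad|e(u)|\le C\delta\,|X|^{-3/2}.\tag{8.2}$$
For $d\ge3$, we place this example in the $(x_1,t)$-plane. We extend $K$ by the identity and take $u$ independent of the other variables.

**Proof of (a).** The translates $u^s=u(x,t+s)$, $s>0$, are solutions that are locally Lipschitz up to the boundary. By (8.2), on $\partial\Omega$,
$$|e(u^s)|\le Cs(|x_1|+s)^{-3/2},\qquad|\nabla u^s|\approx(|x_1|+s)^{-1/2}.\tag{8.3}$$
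On $D=T((-1,1)^n)$, the right side of (1.8) stays bounded as $s\to0$. The left side is at least $c\sqrt{\log(1/s)}$. Hence (1.8) fails.

To disprove (1.7) for $p=2$ we need admissible data. Let $v=u^s-u^1$, and let $g$ be its traction. By (8.3), $\int|g|^2dx_1\le C$ uniformly in $s$. With $r=|(x_1,t)|$, we have $|\nabla v|\ge cr^{-1/2}$ for $Cs\le r\le c$. For large $r$ we have $|v|\le Cr^{-1/2}$ and $|\nabla v|\le Cr^{-3/2}$.

Let $\chi$ be a cutoff at scale $R\gg1$ that is a product of a function of $(x_1,t)$ and a function of the other variables. Then
$$\Lambda_{\chi v}(\Phi)=\int\chi g\cdot\Phi\,dx+\int_\Omega A(v\otimes\nabla\chi):\nabla\Phi-\int_\Omega\sigma(v)\nabla\chi\cdot\Phi.$$
Here $\|v\otimes\nabla\chi\|_\Omega\le CR^{(d-3)/2}$ and $|\sigma(v)\nabla\chi|\le CR^{-5/2}$. Taking $\Phi$ constant, we see that
$$g_R=\chi g-c_R1_{[-R,R]^n}$$
is admissible for a vector $c_R=O(R^{-3/2})$. Let $u_R$ be the solution with datum $g_R$. The Poincaré and trace inequalities give
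$$\|\nabla(u_R-\chi v)\|_\Omega\le CR^{(d-3)/2},\qquad\|g_R\|_2\le CR^{(d-2)/2}.$$
Using only radii between $s$ and $1$ in the definition of $N$, we obtain
$$\|N(\nabla u_R)\|_2\ge c\sqrt{\log(1/s)}\,R^{(d-2)/2}-C_sR^{(d-3)/2}.$$
Letting $R\to\infty$ and then $s\to0$ shows that (1.7) fails for $p=2$. If it held for some $p>2$, interpolation with Theorem 1.2 would give it for $p=2$. ∎

**Proof of (b).** Let $\tilde A$ be a mollification of (8.1) in $x_1$. Then $\tilde A(X/\varepsilon)\to A(X)$ almost everywhere. For each admissible $g$, the corresponding solutions therefore converge in energy. A uniform estimate (1.5) with $p=2$ would give (1.7) with $p=2$ by Fatou's lemma, contradicting (a). ∎

### The lower exponent

**Proof of (c).** We use a version of De Giorgi's example [9]. Since $p'>2n/(n-2)$, we can choose $1<\beta<n/2$ with $p'(\beta-1)>n$. Let $\omega=x/|x|$, and define
$$\mathsf e=I_n-\beta\,\omega\otimes\omega,\qquad\mathsf s=I_n-\frac{\beta}{n-1}(I_n-\omega\otimes\omega).$$
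We regard these as $d\times d$ matrices with zero last row and column. Then $\operatorname{div}(|x|^{-\beta}\mathsf s)=0$ and $\mathsf s:\mathsf e=n-2\beta>0$. On symmetric matrices put
$$A\xi=\xi-\frac{\mathsf e:\xi}{|\mathsf e|^2}\,\mathsf e+\frac{\mathsf s:\xi}{\mathsf s:\mathsf e}\,\mathsf s.$$
This defines a $t$-independent tensor satisfying (1.2), with $A\mathsf e=\mathsf s$.

The field $w=(x|x|^{-\beta},0)$ has strain $|x|^{-\beta}\mathsf e$. It is therefore a solution in the half-space with locally finite energy and zero traction. Its trace is not in $L^{p'}$ near the origin.

Let $g$ be admissible and supported in $|x|<1$, and let $u$ be the corresponding solution. Let $\chi=\chi_1(x)\chi_2(t)$ be a cutoff equal to $1$ for $|x|,t\le1$. Testing the equation of $u$ with $\chi w$, and that of $w$ with $\chi(u-c)$, gives
$$\int g\cdot w\,dx=\int_\Omega\sigma(u):(w\otimes\nabla\chi)-\int_\Omega\sigma(w)\nabla\chi\cdot(u-c).$$
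The first integrand is supported where $|x|\ge1$ or $t\ge1$. In the first region $w$ is bounded, and in the second $\nabla u$ is controlled in $L^2$ by $\|N(\nabla u)\|_p$. The second integrand is supported where $|x|\ge1$, and $\sigma(w)$ is bounded there.

With a suitable $c$, Poincaré's inequality in $L^1$ now gives
$$\Big|\int g\cdot w\,dx\Big|\le C\|N(\nabla u)\|_p.$$
If (1.7) held, the trace of $w$ would belong to $L^{p'}(\{|x|<1\})$, which is false. ∎
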